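\documentclass[11pt,letterpaper]{amsart}

\usepackage[letterpaper,margin=3.3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the intersection theorems for $\GL(n,q)$]{A short proof of the intersection theorems\\for finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A subset of $\GL(n,q)$ is $t$-intersecting if any two of its elements agree on $t$ linearly independent vectors. Ernst and Schmidt proved that, for $n$ large compared to $t$, such a set is no larger than the stabiliser of $t$ linearly independent vectors, and that the characteristic vector of an extremal set lies in the span of those of the cosets of these stabilisers. We give a short proof, valid for all $q$ and all $n\ge(t+1)(3t+4)$, which also covers the cross-intersecting and the setwise versions of the theorem. It rests on a closed formula for the weights in the Hoffman bound, obtained by Lagrange interpolation. No knowledge of the irreducible characters of $\GL(n,q)$ is assumed and no hypercontractive inequality is used.
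\end{abstract}

\maketitle

\section{Introduction and results}

The Erd\H{o}s-Ko-Rado Theorem~\cite{EKR} says that, for large $n$, a family of $k$-subsets of an $n$-set in which any two members share $t$ points is largest when the same $t$ points lie in all members. The corresponding bound for the symmetric group is due to Ellis, Friedgut, and Pilpel~\cite{EFP}, and its setwise variant to Ellis~\cite{Ell}. Ernst and Schmidt~\cite{ES} established $q$-analogs of both. The purpose of this paper is to give a short and elementary proof of their theorems.

Let $q$ be a prime power and write $G_n=\GL(n,q)$. A \emph{$t$-frame} is a $t$-tuple of linearly independent vectors in $\FF_q^n$. Subsets $Y$ and $Z$ of $G_n$ are \emph{$t$-cross-intersecting} if, for all $y\in Y$ and $z\in Z$, we have $yu=zu$ for some $t$-frame $u$. If this holds with $Z=Y$, then $Y$ is \emph{$t$-intersecting}. The basic examples are the \emph{$t$-cosets} $\{g\in G_n:gu=v\}$, where $u$ and $v$ are $t$-frames. They attain the bound in the following result, which is the main theorem of~\cite{ES}, with an explicit range in place of the hypothesis that $n$ is sufficiently large.

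\begin{theorem}
\label{thm:main}
Let $t\ge1$ and $n\ge(t+1)(3t+4)$. Then every $t$-intersecting set $Y$ in $G_n$ satisfies
\[
\abs{Y}\le\prod_{i=t}^{n-1}(q^n-q^i).
\]
If equality holds, then the characteristic vector $1_Y$ is a linear combination of characteristic vectors of $t$-cosets.
\end{theorem}

This is the case $Y=Z$ of the next statement.

\begin{theorem}
\label{thm:cross}
Let $t\ge1$ and $n\ge(t+1)(3t+4)$. Then any two $t$-cross-intersecting sets $Y$ and $Z$ in $G_n$ satisfy
\[
\sqrt{\abs{Y}\cdot\abs{Z}}\le\prod_{i=t}^{n-1}(q^n-q^i).
\]
If equality holds, then $1_Y$ and $1_Z$ are linear combinations of characteristic vectors of $t$-cosets.
\end{theorem}

Replacing $t$-frames by $t$-dimensional subspaces (\emph{$t$-spaces}) in the definitions gives the notions of \emph{$t$-space-cross-intersecting} and \emph{$t$-space-intersecting} sets. The following result and its case $Y=Z$ are the two remaining theorems in the introduction of~\cite{ES}.

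\begin{theorem}
\label{thm:space}
Let $t\ge1$ and $n\ge(t+1)(3t+4)$. Then any two $t$-space-cross-intersecting sets $Y$ and $Z$ in $G_n$ satisfy
\[
\sqrt{\abs{Y}\cdot\abs{Z}}\le\prod_{i=0}^{t-1}(q^t-q^i)\,\prod_{i=t}^{n-1}(q^n-q^i).
\]
If equality holds, then $1_Y$ and $1_Z$ are linear combinations of characteristic vectors of cosets of stabilisers of $t$-spaces.
\end{theorem}

Two routes to Theorem~\ref{thm:main} are known. Ernst and Schmidt apply the weighted Hoffman bound of~\cite{EFP}. They show that suitable weights exist by proving that part of the character table of $G_n$ is invertible, and their argument draws on Green's character theory~\cite{Gre}, Kostka numbers, Pieri's rule, and the $q$-analog of the hook-length formula. Ellis, Kindler, and Lifshitz~\cite{EKL} use a regularity lemma, approximation by juntas, and a hypercontractive inequality; Kelman, Lindzey, and Sheinfeld~\cite{KLS} use global hypercontractivity and a density increment argument to reach $n\ge Ct$ for a constant $C$. These two papers prove more than Theorem~\ref{thm:main}: they forbid only one intersection dimension and they determine the extremal sets. We do not recover these extensions or the linear range.

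From~\cite{EFP} and~\cite{ES} we keep the Hoffman bound, the idea of putting the weight on elements with one large irreducible block and all possible determinants, and the idea of treating most characters by comparing their degrees with centraliser orders. The simplification is that the weights can be written down. Let $\kappa_k$ be the distribution of a random conjugate of $A\oplus C$, where $A$ is uniform in $G_k$ and $C\in G_{n-k}$ is irreducible with uniform determinant, and let $\iota_k$ be defined likewise with $A$ the identity. For Theorems~\ref{thm:main} and~\ref{thm:cross} our weight function is
\begin{equation}
w=\bigg(\prod_{i=0}^{t-1}(q^n-q^i)\bigg)\kappa_t-\sum_{k=0}^tc_k\,\iota_k,\qquad\text{where}\quad c_k=\prod_{\substack{0\le i\le t\\i\ne k}}\frac{q^n-q^i}{q^k-q^i}.\label{eqn:w}
\end{equation}
Its relevant eigenvalues are found by counting linear maps. The others are controlled by a lower bound on character degrees, which we prove directly. The only prerequisites are linear algebra and the first facts about representations of finite groups~\cite{Ser}, such as Schur's lemma, the orthogonality relations, and Frobenius reciprocity.

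Section~\ref{sec:GL} fixes notation and Section~\ref{sec:Hoffman} contains the Hoffman bound. The identities behind~\eqref{eqn:w} are derived in Section~\ref{sec:identities}. Theorems~\ref{thm:main} and~\ref{thm:cross} are proved in Section~\ref{sec:points} and Theorem~\ref{thm:space} in Section~\ref{sec:spaces}. The degree bound is proved in Section~\ref{sec:estimates}.

\section{The finite general linear groups}
\label{sec:GL}

We write $G=G_n$ and $V=\FF_q^n$, with standard basis $e_1,\dots,e_n$, and let $G_0$ be the trivial group. Put
\[
p_k(X)=\prod_{i=0}^{k-1}(X-q^i)\quad\text{and}\quad N_k=p_k(q^n),
\]
so that $p_k(q^m)$ counts the injective linear maps from a $k$-space to $\FF_q^m$ and $N_k$ counts the $k$-frames in $V$. For complex functions $\mu$ and $f$ on $G$ and for $S\subseteq G$, we write
\[
\mu[f]=\sum_{g\in G}\mu(g)f(g),\qquad\mu[S]=\mu[1_S],\qquad\ang{\mu,f}=\frac{1}{\abs{G}}\sum_{g\in G}\mu(g)\overline{f(g)}.
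\]

\subsection{Levels of characters}

Let $H_k$ be the subgroup of $G$ that fixes each of $e_1,\dots,e_k$, so that $G=H_0\ge H_1\ge\dots\ge H_n=\{I\}$. The \emph{level} of an irreducible character $\chi$ of $G$ is the least $k$ such that a module affording $\chi$ contains a nonzero vector fixed by $H_k$ (this is the \emph{true level} of~\cite{GLT}). By Frobenius reciprocity, $\chi$ has level at most $k$ if and only if it occurs in the permutation character on $k$-frames. A \emph{twist} of $\chi$ is a character $(\theta\circ\det)\chi$, where $\theta$ is a linear character of $\FF_q^*$, possibly the trivial one.

\subsection{Conjugacy classes}

For each $m\ge1$ and $b\in\FF_q^*$, the field $\FF_{q^m}$ has $1+q+\dots+q^{m-1}$ elements of norm $b$ over $\FF_q$, while at most $q+\dots+q^{m-1}$ elements have degree less than $m$ over $\FF_q$. Choose an element of norm $b$ and degree $m$, and let $C_{m,b}\in G_m$ be the matrix of multiplication by it. Then $C_{m,b}$ has determinant $b$, its characteristic polynomial is irreducible, it has no invariant subspaces other than $0$ and $\FF_q^m$, and its centraliser in $G_m$ is isomorphic to $\FF_{q^m}^*$.

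For $0\le k<n/2$ and $A\in G_k$, let $\mu_A$ be the probability distribution of
\[
x^{-1}(A\oplus C_{n-k,b})\,x,
\]
where $x\in G$ and $b\in\FF_q^*$ are uniform and independent. We regard $\mu_A$ as a class function on $G$. The distributions in~\eqref{eqn:w} are
\[
\kappa_k=\frac{1}{\abs{G_k}}\sum_{A\in G_k}\mu_A\quad\text{and}\quad\iota_k=\mu_{I_k},
\]
where $I_k$ is the identity of $G_k$.

\begin{lemma}
\label{lem:classes}
Let $0\le k\le t<n/2$ and let $g=A\oplus C_{n-k,b}$ with $A\in G_k$.
\begin{enumerate}[(i)]
\item Every $g$-invariant subspace of dimension at most $t$ lies in $\FF_q^k\oplus0$.
\item We have $\abs{\chi(g)}<q^{(n+t^2-t)/2}$ for every irreducible character $\chi$ of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projection of such a subspace to the second summand is invariant under $C_{n-k,b}$ and has dimension at most $t<n-k$, so it is zero. This proves (i). The two blocks of $g$ have coprime characteristic polynomials. Hence the centraliser of $g$ is block diagonal and has order at most $\abs{G_k}(q^{n-k}-1)<q^{n+t^2-t}$. By column orthogonality, this order is at least $\abs{\chi(g)}^2$.
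\end{proof}

\section{The Hoffman bound}
\label{sec:Hoffman}

We use the weighted Hoffman bound of~\cite[\S~2.4]{EFP} in the following form. Since our weights need not be invariant under inversion, we include the standard proof.

\begin{proposition}
\label{pro:Hoffman}
Let $G$ act transitively on a set $\Omega$ of size $N>1$, with permutation character $\pi$. Let $w$ be a class function on $G$ such that
\begin{enumerate}[(a)]
\item $w(g)=0$ whenever $g$ fixes an element of $\Omega$;
\item $w[G]=N-1$;
\item $\abs{w[\chi]}\le\chi(1)$ for each nontrivial irreducible character $\chi$, with strict inequality if $\chi$ does not occur in $\pi$.
\end{enumerate}
Let $Y,Z\subseteq G$ be such that $y^{-1}z$ fixes an element of $\Omega$ for all $y\in Y$ and $z\in Z$. Then $\sqrt{\abs{Y}\cdot\abs{Z}}\le\abs{G}/N$. If equality holds, then $1_Y$ and $1_Z$ lie in the span of the characteristic vectors of the sets $\{g\in G:gu=v\}$ with $u,v\in\Omega$.
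\end{proposition}
\begin{proof}
The space of functions on $G$ is the orthogonal sum of the spaces $V_\chi$ spanned by the matrix coefficients of the irreducible representations. By Schur's lemma, the operator given by $(Tf)(x)=\sum_gw(g)f(xg)$ acts on $V_\chi$ as the scalar $\lambda_\chi=w[\chi]/\chi(1)$. Let $y_\chi$ and $z_\chi$ be the norms of the components of $1_Y$ and $1_Z$ in $V_\chi$. Put $\alpha=\abs{Y}/\abs{G}$, $\beta=\abs{Z}/\abs{G}$, and $s=\sqrt{\alpha\beta}$.

By (a) we have $\ang{T1_Z,1_Y}=0$, and by (b) the trivial character contributes $(N-1)s^2$ to this scalar product. Hence (c) and the Cauchy-Schwarz inequality give
\[
(N-1)s^2\le\sum_{\chi\ne1}\abs{\lambda_\chi}\,y_\chi z_\chi\le\sum_{\chi\ne1}y_\chi z_\chi\le\sqrt{\alpha(1-\alpha)\beta(1-\beta)}\le s(1-s),
\]
so that $s\le1/N$. If $s=1/N$, then equality holds throughout. Thus $(y_\chi)_{\chi\ne1}$ and $(z_\chi)_{\chi\ne1}$ are nonzero and proportional, and $y_\chi z_\chi=0$ whenever $\abs{\lambda_\chi}<1$. It follows that $y_\chi=z_\chi=0$ unless $\chi$ occurs in $\pi$. Therefore $1_Y$ and $1_Z$ are linear combinations of the matrix coefficients of the permutation representation on $\Omega$, which are the stated characteristic vectors.
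\end{proof}

\section{Three identities}
\label{sec:identities}

For a subspace $D$ of $V$ and a linear map $a:D\to V$, let $G(a)$ be the set of elements of $G$ that agree with $a$ on $D$. The next lemma shows that, for class functions, only the maps with $aD=D$ matter.

\begin{lemma}
\label{lem:test}
Let $0\le t\le n$ and let $\mu$ be a class function on $G$ such that $\mu[G(a)]=0$ for all subspaces $D$ of dimension at most $t$ and all $a\in\GL(D)$. Then $\mu[\chi]=0$ for every irreducible character $\chi$ of level at most $t$.
\end{lemma}
\begin{proof}
We show by induction on $\dim(D+aD)$ that $\mu[G(a)]=0$ for every linear map $a:D\to V$ with $\dim D\le t$. This implies that $\sum_g\mu(g)g$ annihilates the permutation module on $t$-frames, and the lemma follows by taking traces on its irreducible submodules.

If $aD\subseteq D$, then either $a\in\GL(D)$ or $G(a)$ is empty, and we are done. Otherwise choose a hyperplane $W$ of $D+aD$ that contains $D$. Then $D'=a^{-1}(W)$ is a hyperplane of $D$. Let $a'$ be the restriction of $a$ to $D'$ and fix $d\in D\setminus D'$. For $v\in V$, let $a_v:D\to V$ be the extension of $a'$ that maps $d$ to $v$. Then
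\[
\mu[G(a')]=\sum_{v\in V}\mu[G(a_v)].
\]
The left hand side and the terms with $v\in W$ vanish by induction, since the domains and images of these maps lie in $W$. If $v\notin W$, then some $h\in G$ fixes $W$ pointwise and maps $ad$ to $v$, and so $G(a_v)=hG(a)h^{-1}$. Hence all remaining terms equal $\mu[G(a)]$, which must therefore be zero.
\end{proof}

\begin{proposition}
\label{pro:identities}
Let $0\le t<n/2$ and let $\chi$ be an irreducible character of level at most $t$. Then, with $c_k$ as in~\eqref{eqn:w}, we have
\begin{enumerate}[(i)]
\item $\kappa_t[\chi]=\ang{\chi,1}$;
\item $\sum_{k=0}^tc_k\,\iota_k[\chi]=\chi(1)$;
\item $\mu_A[(\theta\circ\det)\chi]=0$ for all $A\in G_k$ with $k\le t$ and all nontrivial linear characters $\theta$ of $\FF_q^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D$ be a $j$-space with $j\le t$ and let $a\in\GL(D)$. For $g\in G_m$, let $\nu_a(g)$ be the number of injective linear maps $\phi:D\to\FF_q^m$ with $g\phi=\phi a$. For $g,x\in G$, we have $x^{-1}gx\in G(a)$ precisely when the restriction of $x$ to $D$ is such a map. Hence the uniform distribution on the conjugacy class of $g$ gives $G(a)$ the mass $\nu_a(g)/N_j$. By Lemma~\ref{lem:classes}~(i) we have
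\begin{equation}
\nu_a(A\oplus C_{n-k,b})=\nu_a(A)\quad\text{for $A\in G_k$ and $k\le t$},\label{eqn:nu}
\end{equation}
and so $\mu_A[G(a)]=\nu_a(A)/N_j$.

(i) If $j\le k$, then $G_k$ is transitive on the injective linear maps $D\to\FF_q^k$, so the average of $\nu_a(A)$ over $A\in G_k$ is $1$. Thus, for $k\le t$,
\begin{equation}
\kappa_k[G(a)]=\begin{cases}1/N_j&\text{for $j\le k$}\\0&\text{for $j>k$}.\end{cases}\label{eqn:kappa}
\end{equation}
The uniform distribution on $G$ also gives $G(a)$ the mass $1/N_j$. Apply Lemma~\ref{lem:test} to its difference with $\kappa_t$.

(ii) For every $k$, the number $\nu_a(I_k)$ equals $p_j(q^k)$ if $a$ is the identity and is zero otherwise. As $p_j$ has degree at most $t$, Lagrange interpolation at $1,q,\dots,q^t$ gives
\[
\sum_{k=0}^tc_k\,\nu_a(I_k)=\nu_a(I_n).
\]
Apply Lemma~\ref{lem:test} to the difference of $\sum_kc_k\iota_k$ and the point mass at $I_n$.

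(iii) By~\eqref{eqn:nu}, Lemma~\ref{lem:test} applies to the difference of the uniform distributions on the classes of $A\oplus C_{n-k,b}$ and $A\oplus C_{n-k,1}$. Hence $\chi(A\oplus C_{n-k,b})$ does not depend on $b$, and the claim follows from $\sum_b\theta(b\det A)=0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cross}}
\label{sec:points}

We first dispose of the characters of level greater than $t$.

\begin{lemma}
\label{lem:remaining}
Let $t\ge1$ and $n\ge(t+1)(3t+4)$. Let $w$ be a linear combination of the $\mu_A$ with $A\in G_0\cup\dots\cup G_t$, in which the absolute values of the coefficients sum to at most $q^{(n+1)t}$. Then $\abs{w[\chi]}<\chi(1)$ for every irreducible character $\chi$ of level greater than $t$.
\end{lemma}
\begin{proof}
If some twist of $\chi$ has level at most $t$, then $w[\chi]=0$ by Proposition~\ref{pro:identities}~(iii). Otherwise Lemma~\ref{lem:classes}~(ii) and Lemma~\ref{lem:degree} below give
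\[
\abs{w[\chi]}<q^{(n+1)t+(n+t^2-t)/2}\le q^{(t+1)(n-t-2)}\le\chi(1),
\]
the middle inequality being equivalent to $n\ge(t+1)(3t+4)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cross}]
Let $\Omega$ be the set of $t$-frames. Since $\abs{G}/N_t$ is the asserted bound, it is enough to check the hypotheses of Proposition~\ref{pro:Hoffman} for the function $w=N_t\kappa_t-\sum_{k=0}^tc_k\iota_k$ given in~\eqref{eqn:w}.

We have $c_t=N_t/\abs{G_t}$, so the two terms involving $\mu_{I_t}$ cancel and
\begin{equation}
w=\frac{N_t}{\abs{G_t}}\sum_{A\in G_t\setminus\{I_t\}}\mu_A-\sum_{k=0}^{t-1}c_k\,\mu_{I_k}.\label{eqn:w_expanded}
\end{equation}
By Lemma~\ref{lem:classes}~(i), no element in the support of these distributions fixes a $t$-frame. This is (a). For $\chi$ of level at most $t$, Proposition~\ref{pro:identities} gives
\[
w[\chi]=N_t\ang{\chi,1}-\chi(1).
\]
This proves (b), and also (c) for the constituents of the permutation character. Finally, $N_t$ and all $\abs{c_k}$ are at most $q^{nt}$, so the absolute values of the coefficients in~\eqref{eqn:w_expanded} sum to at most $(t+1)q^{nt}\le q^{(n+1)t}$. Hence Lemma~\ref{lem:remaining} gives (c) for all other characters.
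\end{proof}

\section{Proof of Theorem~\ref{thm:space}}
\label{sec:spaces}

Let $t$ and $n$ be as in the theorem. For $0\le k\le t$, let $\xi_k$ be the permutation character of $G$ on $k$-spaces. Its constituents have level at most $k$, because $H_k$ fixes a $k$-space. Counting orbits on pairs of subspaces gives $\ang{\xi_j,\xi_k}=1+\min(j,k)$. Hence, for $1\le k\le t$, the difference $\eta_k=\xi_k-\xi_{k-1}$ has norm $1$ and positive degree. This yields the classical decomposition~\cite{Ste}
\[
\xi_t=1+\eta_1+\dots+\eta_t
\]
into irreducible characters. We need one more identity.

\begin{lemma}
\label{lem:eta}
Let $1\le k\le t$ and let $\chi$ be an irreducible character of level at most $k$. Then $\kappa_k[\chi]-\kappa_{k-1}[\chi]=\ang{\chi,\eta_k}$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:test}, with $k$ in place of $t$, to $\kappa_k-\kappa_{k-1}-\eta_k/\abs{G}$. Let $D$ be a $j$-space with $j\le k$ and let $a\in\GL(D)$. By~\eqref{eqn:kappa} we have to show that the average of $\eta_k$ over $G(a)$ is $1$ for $j=k$ and $0$ for $j<k$.

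For $r\le k$, the orbits on $r$-spaces of the pointwise stabiliser of $D$ are the sets $O_E=\{R:R\cap D=E\}$, one for each subspace $E$ of $D$ with $\dim E\le r$. If $R\in O_E$ and $g$ is uniform in $G(a)$, then $gR$ is uniform in $O_{aE}$. Hence the expected number of members of $O_E$ fixed by $g$ is $1$ if $aE=E$ and $0$ otherwise. So the average of $\xi_r$ over $G(a)$ counts the $a$-invariant subspaces of $D$ of dimension at most $r$. The average of $\eta_k$ therefore counts those of dimension exactly $k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
For $0\le s\le t$, put
\[
w_s=\sum_{j=0}^{s-1}\eta_{j+1}(1)\,\kappa_j.
\]
The coefficients are positive and sum to $\xi_s(1)-1<q^{ns}$. We check the hypotheses of Proposition~\ref{pro:Hoffman} for $w_t$ and the action on $t$-spaces; the asserted bound is the order of a stabiliser in this action. We have just seen (b), and (a) follows from Lemma~\ref{lem:classes}~(i).

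For $j,k\le t$, we have $\kappa_j[\xi_k]=1$ if $k\le j$, by Proposition~\ref{pro:identities}~(i), and $\kappa_j[\xi_k]=0$ if $k>j$, by Lemma~\ref{lem:classes}~(i). Hence $w_t[\eta_k]=-\eta_k(1)$ for $1\le k\le t$.

Now let $\chi$ be an irreducible character that does not occur in $\xi_t$, and let $k\ge1$ be its level. If $k>t$, then $\abs{w_t[\chi]}<\chi(1)$ by Lemma~\ref{lem:remaining}. If $k\le t$, then $\kappa_j[\chi]=0$ for $k\le j\le t$ by Proposition~\ref{pro:identities}~(i), and so also for $j=k-1$ by Lemma~\ref{lem:eta}. Thus $w_t[\chi]=w_{k-1}[\chi]$. This is zero for $k=1$, and otherwise it is less than $\chi(1)$ in absolute value by Lemma~\ref{lem:remaining} with $k-1$ in place of $t$. This proves (c).
\end{proof}

\section{Estimates on character degrees}
\label{sec:estimates}

It remains to prove the degree bound used in Lemma~\ref{lem:remaining}. Bounds of this kind were derived from the classification of the irreducible characters in~\cite[\S~7]{ES} and, in sharper form, by Guralnick, Larsen, and Tiep~\cite{GLT}. We use instead a principle familiar from the work of Landazuri and Seitz~\cite{LS}: a module splits into eigenspaces for an abelian subgroup, and the normaliser of the subgroup permutes these eigenspaces. The rank considered in the first proof below is the $U$-rank of Gurevich and Howe~\cite{GH}, and an induction akin to the second proof is used for other classical groups in~\cite{GLT2}. We fix a nontrivial additive character $\psi$ of $\FF_q$.

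\begin{lemma}
\label{lem:low_level}
If an irreducible character $\chi$ has level $k$ with $1\le k<n/2$, then $\chi(1)\ge q^{k(n-k-1)}$.
\end{lemma}
\begin{proof}
Let $M$ be a unitary module affording $\chi$ and let $m\in M$ be a unit vector fixed by $H_k$. Write $V=D\oplus B$, where $D$ is spanned by $e_1,\dots,e_k$ and $B$ by $e_{k+1},\dots,e_n$. The matrices
\[
u(X)=\begin{bmatrix}I_k&0\\X&I_{n-k}\end{bmatrix}
\]
form an abelian group, whose characters are $u(X)\mapsto\psi(\tr(RX))$ for $R\in\FF_q^{k\times(n-k)}$. Conjugation by $I_k\oplus G_{n-k}$ is transitive on the characters for which $R$ has rank $k$, and there are $p_k(q^{n-k})\ge q^{k(n-k-1)}$ of them. So it suffices to show that one of them occurs in $M$.

Suppose that none does. For a nonzero row vector $y\in\FF_q^k$, let $P_y$ be the orthogonal projection of $M$ onto the vectors fixed by the subgroup $\{u(by):b\in B\}$. If $R$ has rank less than $k$, then $yR=0$ for some $y\ne0$, and the character given by $R$ is trivial on the corresponding subgroup. Decomposing $m$ into orthogonal eigenvectors, we obtain
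\begin{equation}
1\le\sum_{y\ne0}\norm{P_ym}^2.\label{eqn:cover}
\end{equation}

Fix $y\ne0$, let $D'=\{d\in D:yd=0\}$, and choose $e\in D$ with $ye=1$. Let $K$ be the pointwise stabiliser of $D'$ in $G$. It is transitive on $V\setminus D'$, and the stabiliser of $e$ in $K$ is $H_k$. Hence
\[
f(ge)=\ang{gm,m}\quad\text{for $g\in K$}
\]
defines an $H_k$-invariant function $f$ on $V\setminus D'$ with $\abs{f}\le1$. Since $H_k$ is transitive on $V\setminus D$, the function $f$ takes a constant value $\gamma$ there. Now $K$ is conjugate to $H_{k-1}$ and $\chi$ has level $k$, so $\sum_{g\in K}gm=0$. Thus the values of $f$ sum to zero, and so
\[
(q^n-q^k)\abs{\gamma}\le\abs{D\setminus D'}<q^k.
\]
As $u(by)$ lies in $K$ and maps $e$ to $e+b$, it follows that
\[
\norm{P_ym}^2=\ang{P_ym,m}=\frac{1}{q^{n-k}}\sum_{b\in B}f(e+b)=\frac{1+(q^{n-k}-1)\gamma}{q^{n-k}}<\frac{2}{q^{n-k}}.
\]
The sum in~\eqref{eqn:cover} is therefore less than $2q^{2k-n}\le1$, a contradiction.
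\end{proof}

\begin{lemma}
\label{lem:degree}
Let $t\ge1$ and $n>4t$. If no twist of an irreducible character $\chi$ has level at most $t$, then $\chi(1)\ge q^{(t+1)(n-t-2)}$.
\end{lemma}
\begin{proof}
If some twist has level $k$ with $t<k\le2t$, then we are done by Lemma~\ref{lem:low_level}, since $k(n-k-1)$ is increasing in this range. So assume that no twist has level at most $2t$. Let $M$ afford $\chi$ and put $S_k=\{h\in H_k:\det h=1\}$. Then $S_{2t}$ fixes no nonzero vector of $M$, since otherwise its fixed space would contain an eigenvector of $H_{2t}/S_{2t}\cong\FF_q^*$, and some twist would have level at most $2t$.

Starting with $M_0=M$, we construct nonzero subspaces $M_0,\dots,M_{t+1}$ such that $M_i$ is invariant under $H_{2i}$ and
\begin{equation}
\dim M_i\ge(q^{n-2i-1}-1)\dim M_{i+1}\quad\text{for $0\le i\le t$}.\label{eqn:descent}
\end{equation}
This gives $\chi(1)\ge\prod_{i=0}^tq^{n-2i-2}=q^{(t+1)(n-t-2)}$, as required.

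Suppose that $M_i$ is given, where $i\le t$, and put $k=2i$. Let $L$ be the span of $e_1,\dots,e_{k+1}$ and let $T$ be the abelian subgroup of $H_k$ formed by the matrices $I+e_{k+1}\phi$, where $\phi$ is a row vector vanishing on $L$. We claim that $T$ acts nontrivially on $M_i$. Indeed, a normal subgroup of $H_k$ containing $T$ contains the elementary matrices $I+cE_{rs}$ with distinct $r,s>k$, by conjugation, and then those with $r\le k<s$, by taking commutators. These matrices generate $S_k$, which contains $S_{2t}$ and so does not act trivially on $M_i$.

The characters of $T$ are $I+e_{k+1}\phi\mapsto\psi(\phi v)$ for $v\in V/L$. The group $H_{k+1}$ normalises $T$ and permutes its eigenspaces in $M_i$ as it permutes the vectors of $V/L$. Hence the eigenspaces of the $q^{n-k-1}-1$ nontrivial characters all have the same dimension, which is positive by the claim. Let $M_{i+1}$ be the one that belongs to $v=e_{k+2}+L$. It is invariant under $H_{k+2}$ and satisfies~\eqref{eqn:descent}.
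\end{proof}

\end{document}
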